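\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\OB}{OB}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Overtwistedness of left-handed twists]{Overtwistedness of left-handed twists and a Giroux criterion in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D35, 57R17, 14C20}
\keywords{Overtwistedness, invariant contact structures, fractional twists, loose Legendrians, ample divisors}

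\begin{abstract}
Chiang, Ding and van Koert showed that contact open books whose monodromy is a left-handed fractional twist are often non-fillable. We prove that they are overtwisted whenever the page is a non-trivial cover of the complement of a very ample divisor. For hypersurface sections of degree at least three, and for Donaldson hypersurfaces of large degree in any closed integral symplectic manifold, every negative power of the fibered twist gives an overtwisted manifold. In dimension five we obtain a dichotomy. For a smooth ample curve of square at least two, the left-handed fibered twist is tight exactly when the curve is a section of a ruled surface, and it is then weakly fillable.
\end{abstract}

\maketitle

\section{Introduction}

In dimension $3$, Giroux \cite{Gi} showed how to read off from the dividing set whether a circle-invariant contact structure is universally tight. In higher dimensions, overtwistedness was defined much later by Borman, Eliashberg and Murphy \cite{BEM}, who proved that overtwisted structures are classified by homotopy data. Casals, Murphy and Presas \cite{CMP} then showed that this notion is equivalent to the presence of a suitable plastikstufe, and to the existence of a negatively stabilized open book.

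Shortly before these developments, Chiang, Ding and van Koert \cite{CDvK} proposed a rough higher-dimensional version of Giroux's criterion. Let $(M^{2m},\omega)$ be a closed symplectic manifold with $m\geq 2$, and let $Q$ be a symplectic hypersurface Poincar\'e dual to $[\omega]$. The complement $W$ of a neighborhood of $Q$ is a Liouville domain with periodic Reeb flow on its boundary, so it carries a fibered Dehn twist $\tau$. On an adapted $\ell$-fold cover $\tilde W$, this twist lifts to a fractional twist $\tilde\tau$ of power $\ell$. The open books $\OB(W,\tau^{-1})$ and $\OB(\tilde W,\tilde\tau^{-1})$ are principal circle bundles with invariant contact structures, and one side of the almost dividing set is a disk bundle over $Q$. It is proved in \cite{CDvK} that they have no semi-positive strong filling if $\ell>1$, nor in many cases with $\ell=1$. Zhou \cite{Zh} has since shown that the contact homology of $\OB(W,\tau^{-1})$ vanishes under suitable hypotheses.

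These results are obtained with holomorphic curves and do not imply overtwistedness. In fact, the authors of \cite{CDvK} saw no bordered Legendrian open books (bLobs) in their manifolds, and no direct relation with negative stabilizations. We show that both are present in the main classes of examples.

\begin{theorem}\label{thm:proj}
Let $Q$ be a smooth ample divisor in a complex projective manifold $M$ of dimension $m\geq2$, and let $\tilde W\to W$ be an adapted cover of degree $\ell\geq1$.
\begin{enumerate}
\item If $Q$ is very ample, then $\OB(\tilde W,\tilde\tau^{-N})$ is overtwisted for $1\leq N<\ell$. In particular, every left-handed fractional twist of power $\ell>1$ gives an overtwisted manifold.
\item Suppose that $Q\in|kH|$, where $H$ is ample and base point free and $k\geq3$. Then $\OB(\tilde W,\tilde\tau^{-N})$ is overtwisted for all $N\geq1$. The same holds for $k=2$ if $H$ is very ample and some member of $|H|$ has an ordinary double point.
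\end{enumerate}
\end{theorem}

The second part includes the fibered twist itself, which is the case $\ell=1$. For example, the Brieskorn variety $\{z_0^d+\dots+z_m^d=1\}$ is an adapted $d$-fold cover of the complement of a hypersurface of degree $d$ in $\CP^m$. For $d\geq 3$, all negative powers of its fractional twist therefore give overtwisted manifolds. The case $d=2$, $N=1$ of the first part is the negatively stabilized sphere, which was treated in \cite{CMP}.

The same conclusion holds beyond the projective setting.

\begin{theorem}\label{thm:don}
Let $(M^{2m},\omega)$ be a closed integral symplectic manifold with $m\geq2$, and let $Q_k$ be a sequence of Donaldson hypersurfaces dual to $k[\omega]$. For all large $k$, the manifold $\OB(\tilde W,\tilde\tau^{-N})$ associated with $(M,k\omega,Q_k)$ is overtwisted for every adapted cover and every $N\geq1$.
\end{theorem}

For complex surfaces we find the exact borderline.

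\begin{theorem}[Giroux criterion in dimension five]\label{thm:five}
Let $Q$ be a smooth ample curve with $Q^2\geq2$ on a smooth projective surface $M$. The following are equivalent.
\begin{enumerate}
\item $\OB(W,\tau^{-1})$ is tight.
\item $\OB(W,\tau^{-1})$ is weakly fillable.
\item $M$ is a $\CP^1$-bundle over a curve and $Q$ is a section.
\end{enumerate}
Moreover, for every smooth ample curve and every adapted cover of degree $\ell>1$, the manifold $\OB(\tilde W,\tilde\tau^{-1})$ is overtwisted.
\end{theorem}

These theorems come from three symplectic criteria, valid for any Liouville domain with prequantization boundary. The terms are explained in Definition~\ref{def:charts}. Roughly, a thimble is a Lagrangian disk ending on an embedded sphere in $Q$. A quadric chart is a ball in which $Q$ is an affine quadric, and a flat chart is a ball in which $Q$ is a hyperplane.

\begin{theorem}\label{thm:local}
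Let $(M^{2m},\omega,Q)$ be as above, and let $N\geq1$.
\begin{enumerate}
\item If $W$ contains a thimble, then $\OB(\tilde W,\tilde\tau^{-N})$ is overtwisted for every adapted cover of degree $\ell>N$.
\item If there is a quadric chart of width greater than $1$, then $\OB(W,\tau^{-N})$ is overtwisted.
\item If $m=2$ and there is a flat chart of capacity greater than $N$, then $\OB(W,\tau^{-N})$ is overtwisted.
\end{enumerate}
\end{theorem}

For $N=1$ all three thresholds are sharp, see Remark~\ref{rem:sharp}. We do not settle the case of an arbitrary Liouville domain. What remains open is listed in Section~\ref{sec:questions}.

In each case we show that the Legendrian unknot is loose. A local symmetry presents the unknot as a family of spheres over an arc in a contact $3$-manifold, and we move this arc until it acquires a zigzag. In part (2) the $3$-manifold is overtwisted, and we argue as Murphy, Niederkr\"uger, Plamenevskaya and Stipsicz do in \cite{MNPS}. In parts (1) and (3) we rotate one hemisphere of the unknot past the other. This device is a relative of Goodman's sobering arcs \cite{Go} and of the overtwisted orange of Honda and Huang \cite{HH}. Part (3) is also related to results on large neighborhoods of overtwisted submanifolds \cite{NP,CMP}, for which del Pino and Nakamura \cite{dPN} recently gave explicit sizes. The weak fillings in Theorem~\ref{thm:five} use the observation of Kronheimer and Seidel \cite{Se} that a twist can become trivial after a non-exact deformation of the symplectic form.

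\subsection*{Plan of the paper}
Section~\ref{sec:def} contains definitions and an explicit model for the open books. In Section~\ref{sec:spin} we prove two lemmas that produce loose unknots. The three parts of Theorem~\ref{thm:local} are proved in Sections~\ref{sec:thimble}, \ref{sec:quadric} and~\ref{sec:five}, and the last of these also contains the weak fillings. In Section~\ref{sec:proofs} we construct the charts and deduce the other theorems.

\section{Definitions and setup}\label{sec:def}

We put $S^1=\R/\Z$. By the polar coordinates of $z\in\C$ we mean the pair $(\mu,\psi)$ with $z=\sqrt{\mu/\pi}\,e^{2\pi i\psi}$, so that the standard Liouville form is $\mu\,d\psi$. The polar coordinates of the variable $w$ are denoted by $(v,t)$.

\subsection{Polarizations and Liouville forms}\label{sec:pol}
A \textbf{polarization} $(M,\omega,Q)$ consists of a closed connected symplectic manifold of dimension $2m\geq4$ and a closed symplectic submanifold $Q$ that is Poincar\'e dual to $[\omega]$. The members of a smooth path of polarizations on $M$ are symplectomorphic as pairs. This follows from Moser's theorem and the extension of isotopies of closed symplectic submanifolds \cite{Au}. In particular, a smooth ample divisor defines a polarization which depends neither on the K\"ahler form in its class nor on the choice of smooth member of its linear system.

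We describe the complement of $Q$ in the manner of \cite{Gi2}. Let $\bar M$ be the real oriented blow-up of $M$ along $Q$. Its boundary $P$ is a circle bundle over $Q$, whose fibers we orient clockwise. Call a primitive $\lambda$ of $\omega$ on $M-Q$ \textbf{admissible} if it extends smoothly to $\bar M$ and restricts to a positive form of integral $1$ on each fiber of $P$.

Admissible primitives form a convex set. To find one, take a section $\sigma$ of the line bundle dual to $Q$ that vanishes transversely along $Q$, and a unitary connection with curvature $-2\pi i\omega$. The connection form in the frame $\sigma/|\sigma|$ gives a primitive which locally equals $\beta-\frac1{2\pi}d\arg\sigma$ with $\beta$ smooth, and this is admissible.

If $\lambda$ is admissible, then $\lambda_P=\lambda|_P$ is a contact form. Its Reeb flow $\phi^\theta$ rotates the fibers with period $1$. Let $\varrho$ be a defining function for $P\subset\bar M$. Then $\omega^m/\varrho$ is a volume form on $\bar M$, and the Liouville field $Z$ satisfies $i_Z\omega^m=m\lambda\wedge\omega^{m-1}$. Hence $\varrho Z$ is smooth on $\bar M$ and transverse to $P$. It points outward, as in the model $(\mu-1)d\psi$ on $\C$. Its flow canonically identifies a punctured neighborhood of $Q$ with
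\begin{equation}\label{eq:collar}
\bigl((r_0,1)\times P,\ \lambda=r\lambda_P\bigr).
\end{equation}
Thus the complement $W$ of a small neighborhood of $Q$ is a Liouville domain, and $M-Q$ is an open subset of its completion. Conversely, every Liouville domain with prequantization boundary arises in this way from its symplectic cut.

\begin{remark}\label{rem:modify}
Let $B\subset M$ be a ball with $B\cap Q$ connected, and let $\lambda_B$ be an admissible primitive defined on $B-Q$. The group $H_1(B-Q)$ is generated by a meridian, so $\lambda_B-\lambda=dg$. For any cutoff function $\chi$ supported in $B$, the form $\lambda+d(\chi g)$ is admissible. After shrinking $B$ slightly, we may therefore assume that $\lambda=\lambda_B$ on $B-Q$.
\end{remark}

\subsection{Open books with left-handed twists}
An \textbf{adapted cover} of degree $\ell$ is a cyclic covering $\tilde W\to W$ of degree $\ell$ whose deck group has a generator $\zeta$ that acts on $\tilde P=\partial\tilde W$ as the time-one Reeb flow. Then $\tilde P\to Q$ is a principal $\R/\ell\Z$-bundle. The \textbf{fractional twist} $\tilde\tau$ equals $\zeta$ away from a collar of the boundary. On the collar it is $(r,x)\mapsto(r,\phi^{f(r)}x)$, where $f$ decreases from $1$ to $0$. For $\ell=1$ this is the \textbf{fibered twist} $\tau$.

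An adapted cover gives a homomorphism $H_1(W)\to\Z/\ell\Z$ that sends all fibers of $P$ to the same generator. Consequently
\begin{equation}\label{eq:divides}
\ell\ \text{ divides }\ Q\cdot A\quad\text{for every }A\in H_2(M;\Z).
\end{equation}

Let $\hat W\supset(0,\infty)\times\tilde P$ be the completion of $\tilde W$, and fix $c>0$ and $N\geq1$. We define a closed contact manifold $Y_N(\tilde W)$ from the two pieces
\[
\bigl(\tilde P\times\C,\ \lambda_P+v\,dt\bigr)
\qquad\text{and}\qquad
\bigl(\hat W\times\R/(x,t)\sim(\zeta^Nx,t+1),\ \lambda+c\,dt\bigr).
\]
We call them the \textbf{binding piece} and the \textbf{mapping torus}. They are glued along $\{v>N\}$ by the map
\begin{equation}\label{eq:glue}
(x,v,t)\longmapsto\bigl(r,\phi^{Nt}x,t\bigr),\qquad r=\frac{c}{v-N}.
\end{equation}
This map pulls back $\lambda+c\,dt$ to $r\lambda_P+(c+Nr)dt=r(\lambda_P+v\,dt)$, so the contact structures match.

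The function $t$ defines an open book with binding $\tilde P\times\{0\}$ and page $\tilde W$. An adapted contact form is $u(v)(\lambda_P+v\,dt)$, where $u>0$, $u'<0$, and $u=c/(v-N)$ for large $v$. In the binding piece, the vector field $\partial_t$ of the mapping torus becomes $\partial_t-NR$, with $R$ the Reeb field of $\lambda_P$. The monodromy is therefore $\phi^{-Nf(r)}$ on a collar and $\zeta^{-N}$ further inside. Thus
\[
Y_N(\tilde W)=\OB(\tilde W,\tilde\tau^{-N}),
\]
in agreement with \cite[Section 3]{CDvK}. By Gray stability this contact manifold is independent of $c$ and of the admissible primitive.

The natural map $Y_N(\tilde W)\to Y_N(W)$ is a covering. Since an overtwisted disk lifts, \emph{if $Y_N(W)$ is overtwisted, then so is $Y_N(\tilde W)$.} Note also that $Y_N(W)$ is the disjoint union of $(M-Q)\times S^1$ and $P\times\{v\leq N+c\}$.

\subsection{Thimbles and charts}
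Put $q(z)=z_1^2+\dots+z_m^2$, and let $O(m)$ act on $\C^m=\R^m\otimes\C$.

\begin{definition}\label{def:charts}
Let $(M,\omega,Q)$ be a polarization.
\begin{itemize}
\item A \textbf{thimble} is an embedded Lagrangian disk $\Delta\subset W$ that is cylindrical near its Legendrian boundary $\Lambda\subset P$, and for which the projection $\Lambda\to Q$ is an embedding.
\item A \textbf{quadric chart} is an embedding in $M$ of an open ball $B\subset\C^m$, centered at $0$ and of radius greater than $1$, such that $\omega|_B$ is an $O(m)$-invariant K\"ahler form and $Q\cap B=\{q=1\}$. Its \textbf{width} is half the $\omega$-area of the disk $B\cap\C e_1$.
\item A \textbf{flat chart} of \textbf{capacity} $\rho$ is a symplectic embedding in $M$ of the standard ball $B=\{\pi|z|^2<\rho\}$ such that $Q\cap B=\{z_1=0\}$.
\end{itemize}
\end{definition}

\subsection{Overtwistedness and weak fillings}
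A \textbf{zigzag} is a stabilized Legendrian arc in a Darboux ball $B^3$, that is, one whose front is Z-shaped. Let $Y$ be a contact manifold of dimension at least $5$. Following \cite[Section 2.1]{CMP}, a connected Legendrian $K\subset Y$ is \textbf{loose} if for some open set $U$ the pair $(U,U\cap K)$ is contactomorphic to
\[
\bigl(B^3\times\mathcal O,\ \text{zigzag}\times S\bigr),
\]
where $S$ is a closed manifold and $\mathcal O\subset T^*S$ is a neighborhood of the zero section. Looseness is invariant under Legendrian isotopy. We use the following three results.

\begin{theorem}[{\cite[Theorem 1.1]{CMP}}]\label{thm:CMP}
For a closed contact manifold $Y$ of dimension at least $5$, the following are equivalent: $Y$ is overtwisted; the standard Legendrian unknot in $Y$ is loose; $Y$ contains a small plastikstufe with spherical core and trivial rotation; $Y$ is supported by a negatively stabilized open book.
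\end{theorem}

A plastikstufe is a special kind of bLob, which justifies the remark before Theorem~\ref{thm:proj}.

\begin{theorem}[{\cite[Theorem 2.1]{MNPS}}]\label{thm:MNPS}
In a connected contact $3$-manifold, a Legendrian curve that is disjoint from an overtwisted disk is a stabilization. It is isotopic, by a compactly supported Legendrian isotopy, to a curve containing a zigzag.
\end{theorem}

The destabilization in \cite{MNPS} is local, so the statement applies to open arcs as well as to knots.

A \textbf{weak filling} of $(Y^{2m+1},\ker\alpha)$ is a compact symplectic manifold $(F,\Omega)$ with oriented boundary $Y$ such that $\alpha\wedge(\sigma\,d\alpha+\Omega)^m>0$ on $Y$ for all $\sigma\geq0$.

\begin{theorem}[\cite{MNW,BEM}]\label{thm:MNW}
An overtwisted contact manifold has no semi-positive weak filling. Since all symplectic $6$-manifolds are semi-positive, weakly fillable contact $5$-manifolds are tight.
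\end{theorem}

\section{Spun Legendrians and loose unknots}\label{sec:spin}

Let $(Y^{2m+1},\xi)$ be a cooriented contact manifold with $m\geq2$. A \textbf{spinning region} is a submanifold $X\subset Y$ with a fiber bundle $\pi\colon X\to V$ that has fiber $S^{m-1}$, such that $V$ is a contact $3$-manifold and $\xi\cap TX$ is the cooriented preimage of $\xi_V$. The preimage of a Legendrian curve in $V$ is then Legendrian in $Y$.

\begin{lemma}\label{lem:spin}
Let $\pi\colon X\to V$ be a spinning region.
\begin{enumerate}
\item Over a ball $B^3\subset V$, a neighborhood of $X$ is contactomorphic to a neighborhood of $B^3\times S^{m-1}$ in $B^3\times T^*S^{m-1}$.
\item Let $K\subset Y$ be a closed connected Legendrian with $K\cap X=\pi^{-1}(\gamma)$ for a Legendrian curve $\gamma$. If a compactly supported Legendrian isotopy takes $\gamma$ to a curve containing a zigzag, then $K$ is loose.
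\end{enumerate}
\end{lemma}

\begin{proof}
Trivialize $\pi$ over the ball, write $S=S^{m-1}$, and choose a contact form $\alpha$ on $Y$ that restricts to $\pi^*\alpha_V$. The $d\alpha$-orthogonal of $\xi_V$ in $\xi$ has rank $2m-2$ and contains $TS$ as a Lagrangian subbundle. A Lagrangian complement is isomorphic to $T^*S$, and it is a normal bundle for $X$. In the resulting tubular neighborhood, the forms $\alpha$ and $\alpha_V+\lambda_{can}$ agree at all points of $X$, and their differentials agree there on $\xi$. The linear interpolation is thus contact near $X$, and Gray's vector field vanishes along $X$. This proves (1).

For (2), lift the isotopy of $\gamma$ to a Legendrian isotopy of $K$ that is fixed outside $X$. Then apply (1) to the ball containing the zigzag.
\end{proof}

The next lemma gives such an isotopy for the unknot. Put
\[
V_\epsilon=\{(\theta,w)\in\R\times\C\mid |\theta|<\epsilon,\ v<\epsilon\},\qquad \alpha_V=d\theta+v\,dt,
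\]
and let $\gamma_{a,b}=\{\theta=a,\ w\in e^{2\pi ib}\R_{\geq0}\}\subset V_\epsilon$. This is a Legendrian ray starting on the axis.

\begin{lemma}\label{lem:helix}
Let $X=V_\epsilon\times S^{m-1}$ be a spinning region in a closed contact manifold $Y$. Suppose that for every small $\delta>0$ there is a smooth family of embedded compact Legendrian disks $D_s\subset Y$, $0\leq s\leq\frac32$, with the following properties.
\begin{itemize}
\item[(a)] $D_s\cap X=\gamma_{-\delta s,s}\times S^{m-1}$, and $\partial D_s$ lies over the axis.
\item[(b)] $D_s\cap D_0=\emptyset$ for $s>0$.
\item[(c)] At $s=0$ the isotopy is positively transverse to $\xi$ along $D_0-X$.
\end{itemize}
Then $Y$ is overtwisted.
\end{lemma}

\begin{proof}
We join $D_0$ to $D_s$ by a helix around the axis. Choose a smooth function $\chi\colon\R\to[0,1]$ that equals $0$ for $u\leq-4$ and $1$ for $u\geq4$, has positive derivative on $(-4,4)$, and satisfies
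\[
\chi(u)=\tfrac12+\tfrac1\pi\arctan u\qquad\text{for }|u|\leq3 .
\]
Fix a small $\delta<\epsilon/17^3$, and define $\kappa<\delta$ by $\kappa\int(1+u^2)^3\chi'(u)\,du=\delta$. For $0<s\leq\frac32$, let $\Gamma_s\subset V_\epsilon$ be the Legendrian curve
\[
v(u)=\kappa(1+u^2)^3,\qquad t(u)=s\chi(u),\qquad \theta(u)=-s\int_{-\infty}^u v\,\chi',
\]
where $u$ ranges over $\{v(u)<\epsilon\}$. It follows $\gamma_{0,0}$ for $u\leq-4$ and $\gamma_{-\delta s,s}$ for $u\geq4$. It is immersed, and it is embedded because $\theta$ is strictly decreasing on $[-4,4]$. By (a) and (b), the sets
\[
K_s=\bigl((D_0\cup D_s)-X\bigr)\cup\bigl(\Gamma_s\times S^{m-1}\bigr),\qquad 0<s\leq\tfrac32,
\]
form an isotopy of closed embedded Legendrians.

\emph{For small $s$, $K_s$ is the standard unknot.} Near the open ray $\gamma_{0,0}-\{0\}$, use the coordinates $\varrho=1/v$, $\theta$ and $z=t+\theta\varrho$. Then $\alpha_V/v=dz-\theta\,d\varrho$, so these are $1$-jet coordinates with base coordinate $\varrho$. Combined with Lemma~\ref{lem:spin}(1) and a rescaling of the fibers of $T^*S^{m-1}$, they give a $1$-jet neighborhood of a collar in the open disk $\operatorname{int}D_0$. Extend it to a $1$-jet neighborhood of all of $\operatorname{int}D_0$. For small $s$, this neighborhood contains $K_s$.

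Over $D_0-X$, the front of $K_s$ consists of the zero function and a second function, which is positive by (c). Over the collar it is the product of $S^{m-1}$ with the front of $\Gamma_s$. The function $\varrho(u)$ has a single critical point, a non-degenerate maximum at $u=0$, and $\theta'(0)\neq0$. So the front of $\Gamma_s$ has a single cusp. Its two branches have different slopes $\theta(-u)>\theta(u)$ over each point, and hence never meet again. Thus the front of $K_s$ consists of two disjoint graphs over a disk, joined by a cusp edge along the boundary. This is the standard unknot.

\emph{For $s=\frac32$, $K_s$ is loose.} For $|u|\leq3$ the curve $\Gamma_{3/2}$ satisfies
\[
w=x+iy=\sqrt{\kappa/\pi}\,(i-u)^3=\sqrt{\kappa/\pi}\,\bigl(3u-u^3+i(3u^2-1)\bigr),
\]
and the rest of the curve lies in $\{v>v(3)\}$. Since $\alpha_V=d(\theta+\frac12xy)-y\,dx$, the front over the $x$-axis has slope $y$. It has exactly two cusps in this range, at $u=\pm1$. All slopes on the middle branch are smaller than all slopes on the outer branches. Hence one outer branch lies above the middle branch and the other lies below it, and the front is a zigzag.

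By Lemma~\ref{lem:spin}(2) the standard unknot is loose, and Theorem~\ref{thm:CMP} applies.
\end{proof}

\section{Thimbles and fractional twists}\label{sec:thimble}

We carry a lift of the thimble around the open book. When $N<\ell$, it misses its initial position after one turn.

\begin{proof}[Proof of Theorem~\ref{thm:local}(1)]
The form $\lambda$ is exact on the thimble, with a primitive that vanishes near the connected boundary. After subtracting the differential of a function supported in the interior of $W$, we may assume that $\lambda$ vanishes on the thimble. Lift the thimble to $\tilde W$ and complete it to a Lagrangian plane $\Delta\subset\hat W$ with Legendrian boundary $\Lambda\subset\tilde P$. The Liouville field is tangent to $\Delta$, so
\[
\Delta\cap\bigl((0,\infty)\times\tilde P\bigr)=(0,\infty)\times\Lambda .
\]
Distinct lifts of an embedded disk are disjoint. Since $0<N<\ell$, we have $\zeta^{-N}\Delta\cap\Delta=\emptyset$.

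As $\Lambda\to Q$ is an embedding, so is the map
\[
\R/\ell\Z\times\C\times\Lambda\longrightarrow\tilde P\times\C,\qquad(\theta,w,x)\longmapsto(\phi^\theta x,w).
\]
It pulls back the contact form to $d\theta+v\,dt$. Let $X$ be the image of $V_\epsilon\times\Lambda$ with $\epsilon=\frac12$. This is a spinning region.

Let $\delta>0$ be small. Choose a non-decreasing smooth function $T(v)$ with $T(0)=1$ such that $T'$ has compact support in $(N,\infty)$ and
\[
\int T'(v)\,dv=\tfrac14,\qquad\int v\,T'(v)\,dv=\tfrac54N-\delta .
\]
One can take for $T'$ a narrow symmetric bump centered at $5N-4\delta$. Put
\[
\Theta(v)=-\delta-\int_0^v u\,T'(u)\,du .
\]
Then $(\Theta,T)=(-\delta,1)$ for $v\leq N$, and $(\Theta,T)=\frac54(-N,1)$ for $v\geq v_1$, where $v_1$ is large. The function $\Theta+NT$ has derivative $(N-v)T'\leq0$ and vanishes for large $v$. Therefore
\begin{equation}\label{eq:ratio}
-N\leq\Theta/T<0 .
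\end{equation}

Since $\Theta'+vT'=0$, the set
\[
\{(\phi^{s\Theta(v)}x,\ v,\ t=sT(v))\mid x\in\Lambda,\ v\geq0\}
\]
is Legendrian in the binding piece. For $v\geq v_1$, the gluing map \eqref{eq:glue} sends it into the Legendrian $\Delta\times\{\frac54s\}$. It therefore closes up to an embedded Legendrian disk $D_s$, whose remaining part is the piece of $\Delta\times\{\frac54s\}$ enclosed by the level $r=c/(v_1-N)$. We check the hypotheses of Lemma~\ref{lem:helix}.

Property (a) holds by construction.

For (b), let $0<s\leq\frac32$. At the level $v=0$ the disks $D_s$ and $D_0$ are disjoint, because $-\delta s\notin\ell\Z$. An intersection at a level $v>0$ requires $sT(v)\in\Z$ and $s\Theta(v)\in\ell\Z$. As $0<sT\leq\frac{15}8$, this forces $sT(v)=1$. Then \eqref{eq:ratio} gives $s\Theta(v)\in[-N,0)$, and this interval contains no multiple of $\ell$. The two inner pieces can meet only if $\frac54s=1$. In that case $\Delta\times\{1\}$ is identified with $\zeta^{-N}\Delta\times\{0\}$, which misses $\Delta\times\{0\}$.

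For (c), the contact form of the binding piece takes the value $\Theta+vT$ on the velocity of the isotopy. This function equals $-\delta$ at $v=0$ and has derivative $T\geq1$, so it is positive for $v\geq\epsilon$. On the inner piece, the form $\lambda+c\,dt$ takes the value $\frac54c>0$.
\end{proof}

\section{Quadric charts and powers of fibered twists}\label{sec:quadric}

Let $B\subset M$ be a quadric chart, and let $\beta$ be an $O(m)$-invariant primitive of $\omega|_B$. By Remark~\ref{rem:modify} we may assume, at an arbitrarily small cost in width, that
\[
\lambda=\beta-\tfrac1{2\pi}\,d\arg(q-1)\qquad\text{on }B-Q .
\]
This form is $O(m)$-invariant. The fixed set of $O(m-1)$ is the symplectic disk $B\cap\C e_1$. Put
\[
\Sigma=\{ax\in B\mid a\in\C-\{0\},\ x\in S^{m-1}\subset\R^m\}.
\]
This is the set of points whose isotropy group is conjugate to $O(m-1)$. The map $q$ makes $\Sigma$ an $S^{m-1}$-bundle over a punctured disk $E\subset\C$, whose fibers are the orbits. The fiber over $1$ is $\Sigma\cap Q=S^{m-1}$.

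At a point of $\C e_1$, an $O(m-1)$-invariant covector vanishes on $\{0\}\times\C^{m-1}$, and hence on the orbit through that point. It follows that
\[
\omega|_\Sigma=q^*\omega_E\qquad\text{and}\qquad\lambda|_{\Sigma-Q}=q^*\lambda_E,
\]
where $\omega_E$ is an area form on $E$ and $\lambda_E$ is a primitive of it on $E-\{1\}$. The total area of $E$ is the width of the chart. The Liouville field is invariant, so it is tangent to $\C e_1$. In the collar \eqref{eq:collar}, near $Q$, the set $\Sigma$ is therefore the cylinder over $P|_{S^{m-1}}$. Near $1\in E$ we obtain coordinates $(r,\theta_0)$, with $\theta_0$ the Reeb parameter, in which $\lambda_E=r\,d\theta_0$.

\begin{lemma}\label{lem:thimble}
If there is a quadric chart, then $W$ contains a thimble.
\end{lemma}

\begin{proof}
Take an embedded path from $0$ to $1$ in $E\cup\{0\}$ that is real near $0$ and has constant $\theta_0$ near $1$. Its preimage in $\Sigma\cup\{0\}$ is a Lagrangian disk, which agrees with $\R^m$ near the origin and is cylindrical near $Q$. Its boundary in $P$ is an orbit that projects diffeomorphically onto $S^{m-1}\subset Q$.
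\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(2)]
The disk $E$ slit along the negative real axis has area greater than $1$. So there is a smooth closed disk $E'\subset E$ of area $1+b$, with $b>0$, that contains $1$ in its interior. Choose the constant $c$ in the definition of $Y_N(W)$ smaller than $Nb$. The set
\[
X=\bigl((\Sigma-Q)\times S^1\bigr)\cup\bigl(P|_{S^{m-1}}\times\{v\leq N+c\}\bigr)
\]
is a spinning region in $Y_N(W)$. Its base $V=X/O(m)$ is the connected contact $3$-manifold obtained by gluing $\bigl((E-\{1\})\times S^1,\lambda_E+c\,dt\bigr)$ to a solid torus $\bigl(S^1\times D^2,d\theta+v\,dt\bigr)$ by the rule \eqref{eq:glue}.

We claim that $V$ is overtwisted. By Moser's theorem, the coordinates $(r,\theta_0)$ extend from a neighborhood of $1$ to a symplectomorphism
\[
E'-\{1\}\cong\bigl([-b,1)\times S^1,\ dr\wedge d\theta_0\bigr).
\]
Then $\lambda_E=r\,d\theta_0+dg$, where $g$ vanishes near $r=1$. Replace $t$ by $t+g/c$, and then put $\theta=\theta_0-Nt$. The contact form becomes
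\[
r\,d\theta+(c+Nr)\,dt .
\]
The annulus $\{\theta=0,\ r\geq-c/N\}$ and the meridional disk $\{\theta=0\}$ of the solid torus together form an embedded disk. It is tangent to the contact planes along its boundary $r=-c/N$, so it is an overtwisted disk.

Now consider the point $(0,0)\in(B-Q)\times S^1$. It is fixed by $O(m)$, and the representation on the contact hyperplane is $\C^m$. By the equivariant Darboux theorem, a neighborhood of this point is equivariantly contactomorphic to a neighborhood of the origin in $J^1\R^m$. Take a rotationally symmetric standard unknot $K$ in this neighborhood. Two of its points are fixed by $O(m)$. All its other points have isotropy group conjugate to $O(m-1)$, so they lie in $X$. Thus $K\cap X$ is the preimage of an open Legendrian arc $\gamma\subset V$.

If $K$ is small, then $\gamma$ lies over a neighborhood of $0$ that is disjoint from $E'$, and so it misses the overtwisted disk. By Theorem~\ref{thm:MNPS} and Lemma~\ref{lem:spin}(2), $K$ is loose. Theorem~\ref{thm:CMP} completes the proof.
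\end{proof}

\section{Flat charts and weak fillings in dimension five}\label{sec:five}

\subsection{The overtwisted case}

\begin{proof}[Proof of Theorem~\ref{thm:local}(3)]
Let $(\mu_j,\psi_j)$ be the polar coordinates of $z_j$ in a flat chart of capacity $\rho>N$, and put $p=1-\mu_1$. By Remark~\ref{rem:modify} we may assume that on the chart
\[
\lambda=-p\,d\psi_1+\mu_2\,d\psi_2 .
\]
Near $Q$, the collar coordinates \eqref{eq:collar} are $r=p$, the Reeb parameter $-\psi_1$, and the coordinate $z'=z_2/\sqrt p$ on $Q$. Choose $c<\rho-N$, and put $\theta=-\psi_1-Nt\in S^1$. On the part of the mapping torus lying over the chart, the contact form is
\begin{equation}\label{eq:toric}
\alpha=p\,d\theta+(c+Np)\,dt+\mu_2\,d\psi_2 .
\end{equation}
The part of the binding piece lying over the chart is $S^1\times\{\nu<\rho\}\times\C$, where $\nu=\pi|z'|^2$. There the contact form is $d\theta+v\,dt+\nu\,d\psi_2$. The two parts are glued near $p=1$ by $v=N+c/p$ and $\nu=\mu_2/p$.

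For $a,b\in S^1$, let $D(a,b)$ be the union of the disk
\[
\{\theta=a,\ z'=e^{2\pi ib}\,\bar w,\ v\leq N+c\}
\]
in the binding piece and the annulus
\[
\{\theta=a,\ t+\psi_2=b,\ \mu_2=c+Np,\ -c/N\leq p<1\}
\]
in the mapping torus. Both lie over the chart. Indeed, $\nu=v\leq N+c<\rho$ on the disk, and $\mu_1+\mu_2=1+c+(N-1)p\leq N+c$ on the annulus. The equations $\nu=v$ and $\mu_2=c+Np$ correspond under the gluing, so $D(a,b)$ is a smooth embedded disk. It is Legendrian by \eqref{eq:toric}. Its boundary is the circle $\{\theta=a,\ p=-c/N,\ z_2=0\}$, and near this circle it is parametrized by $t$ and $|z_2|\geq0$.

On the hypersurface $\{\mu_2=c+Np,\ p<0\}$, use the smooth coordinates
\[
\theta'=-\theta,\qquad w'=e^{2\pi it}z_2/\sqrt{|p|},\qquad t\in S^1 .
\]
The polar coordinates of $w'$ are $v'=\mu_2/|p|$ and $t'=t+\psi_2$. By \eqref{eq:toric}, $\alpha$ restricts to $|p|(d\theta'+v'dt')$. Hence the subset $X=\{|\theta'|<\epsilon,\ v'<\epsilon\}$ of this hypersurface, with $\epsilon=\frac14$, is a spinning region $V_\epsilon\times S^1$.

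For small $\delta>0$ put $D_s=D(\delta s,s)$. Property (a) of Lemma~\ref{lem:helix} is clear. Property (b) holds because $\theta$ takes different constant values on $D_0$ and $D_s$. The velocity of the isotopy is $\delta\,\partial_\theta+\partial_{\psi_2}$. In the binding piece, the contact form takes the value $\delta+\nu>0$ on it. On the annulus, $\alpha$ takes the value $\delta p+\mu_2$. This is at least $c$ for $p\geq0$, and it equals $|p|(v'-\delta)$ for $p<0$. So it is positive outside $X$, which gives (c).
\end{proof}

\subsection{The fillable case}

\begin{proposition}\label{prop:fill}
Let $(M,\omega,Q)$ be a polarization, and let $\eta$ be a closed $2$-form that vanishes near $Q$ such that $\omega+\sigma\eta$ is symplectic for $0\leq\sigma\leq1$. Suppose that $(M,\omega+\eta)$ has an effective Hamiltonian circle action whose moment map attains its maximum exactly on $Q$. Then $Y_N(W)$ is weakly fillable for all $N\geq1$.
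\end{proposition}

\begin{proof}
Put $\omega'=\omega+\eta$, and orient the action so that it turns the normal fibers of $Q$ clockwise. Averaging $\lambda$ near $Q$ changes it by an exact form and keeps it admissible, so we may assume that $\lambda$ is invariant near $Q$. If $\mathcal X$ generates the action, then $\lambda(\mathcal X)$ is a moment map near $Q$. It is therefore constant on $P$, and equal to $1$ there. Thus $\mathcal X$ is the Reeb field on $P$. It commutes with the Liouville flow, so the action is $\phi^\theta$ on the collar \eqref{eq:collar}. We denote the whole action by $\phi^\theta$, and extend $r$ to a function on $M$ with $i_{\mathcal X}\omega'=-dr$. For $r_0$ close to $1$, the collar is the set $\{r_0<r<1\}$, and $\eta$ vanishes on it.

Take $c$ so large that $c+Nr>0$ on $M$, and fix $r_1\in(r_0,1)$. Choose a smooth function $h$ such that $h(r)=c+Nr$ for $r\leq r_1$, $(h/r)'<0$ on $[r_0,1]$, and $h(1)<0$. Consider the compact symplectic manifold
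\[
F=\{(x,w)\in M\times\C\mid\pi|w|^2\leq h(r(x))\},\qquad\Omega=\omega'+d(\pi|w|^2dt).
\]
Over the collar, $\Omega$ has the primitive $r\lambda_P+\pi|w|^2dt$. Its Liouville field points out of $F$, because $h-rh'>0$. The map $w\mapsto w/\sqrt r$ identifies this part of $\partial F$, as a contact manifold, with the part $\{v<N+c/r_0\}$ of the binding piece.

The part of $\partial F$ over $\{r<r_1\}$ is $\{r<r_1\}\times S^1$, and $\Omega$ restricts there to $\omega'+N\,dr\wedge dt$. This is the pullback of $\omega'$ under the diffeomorphism $(x,t)\mapsto(\phi^{Nt}x,t)$. We use this diffeomorphism to identify that part of $\partial F$ with the part $\{r<r_1\}$ of the mapping torus. The transition between the two identifications is exactly \eqref{eq:glue}.

Hence $\partial F=Y_N(W)$. The orientations agree near the binding, and so they agree everywhere. Over the collar, the boundary is of contact type. On the rest we have $\alpha=\lambda+c\,dt$, and for all $\sigma\geq0$
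\[
\alpha\wedge(\sigma\,d\alpha+\Omega)^m=c\,dt\wedge\bigl((1+\sigma)\omega+\eta\bigr)^m>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:scroll}
Let $M$ be a $\CP^1$-bundle over a curve, and let $Q$ be an ample section. Then the hypotheses of Proposition~\ref{prop:fill} hold.
\end{lemma}

\begin{proof}
Let $J$ be the complex structure and $\omega$ a K\"ahler form dual to $Q$. The group $H_2(M)$ is freely generated by $Q$ and a fiber. So there is a closed form $\eta_0$ that vanishes near $Q$ and has integral $-1$ over a fiber. Fix $b\in(0,1)$ so small that $\omega+\sigma b\eta_0$ tames $J$ for $0\leq\sigma\leq1$, and put $\eta=b\eta_0$.

Let $\mathcal N$ be the normal bundle of $Q$. The complement $M-Q$ is a torsor under $\mathcal N^{-1}$, given by a class in $H^1(Q,\mathcal N^{-1})$. Multiplying this class by $s\in\C$ gives a smooth family of pairs $(M_s,Q_s)$. They are isomorphic to $(M,Q)$ for $s\neq0$, and $M_0=\mathbb P(\mathcal N\oplus\mathcal O)$.

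Since $\mathcal N$ has positive degree, $M_0$ carries a circle-invariant K\"ahler form $\omega_0$, namely the symplectic cut of $([b,1]\times P,d(r\lambda_P))$ at both ends. Its moment map is maximal exactly on $Q_0$. It gives area $Q^2$ to $Q_0$ and area $1-b$ to a fiber. After trivializing the family of pairs smoothly, $\omega_0$ tames the complex structure of $M_s$ for small $s$. We may therefore regard $\omega_0$ as a form on $(M,Q)$ that tames $J$ and is cohomologous to $\omega+\eta$.

All forms on the segment from $\omega_0$ to $\omega+\eta$ tame $J$. So they are symplectic, and $Q$ is symplectic for each of them. By Moser's theorem and isotopy extension, the pairs $(M,\omega+\eta,Q)$ and $(M_0,\omega_0,Q_0)$ are symplectomorphic. This provides the circle action.
\end{proof}

\section{Proof of the main theorems and discussion}\label{sec:proofs}

\subsection{Constructing charts}
It is enough to find charts approximately.

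\begin{lemma}\label{lem:approx}
Let $B'\Subset B\subset\C^m$ be concentric balls. Let $\omega_0$ be a K\"ahler form on $\C^m$, and let $g$ be a holomorphic function with regular value $0$. There is $\epsilon>0$ with the following property. Suppose that $B$ is embedded in a polarization $(M,\omega,Q)$ so that $Q\cap B=\{g_1=0\}$ and
\[
\|\omega-\omega_0\|_{C^0(B)}<\epsilon,\qquad\|g_1-g\|_{C^1(B)}<\epsilon .
\]
Then $(B',\omega_0)$ embeds symplectically in $M$ so that the preimage of $Q$ is $\{g=0\}$.
\end{lemma}

\begin{proof}
The Poincar\'e lemma gives $\omega_0-\omega=d\beta$ on $B$, with $\beta$ of size $O(\epsilon)$ in $C^0$. Fix a cutoff function $\chi$ supported in $B$ and equal to $1$ on $B'$. For $0\leq\sigma\leq1$, the forms $\omega+\sigma\,d(\chi\beta)$ are $C^0$-close to $\omega_0$ on $B$, and the functions $g_1+\sigma\chi(g-g_1)$ are $C^1$-close to $g$. For small $\epsilon$ they define a path of polarizations on $M$. The last one contains the desired chart, and it is symplectomorphic to the first.
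\end{proof}

In the projective case we concentrate the K\"ahler form at a point. This is a standard way to produce symplectic balls from sections, compare \cite{MP,WN}.

\begin{lemma}\label{lem:zoom}
Let $L$ be an ample line bundle. Choose holomorphic coordinates $z$ centered at $x\in M$ and a local trivialization of $L$. Let $s_1,\dots,s_n$ be sections of $L^j$ whose Taylor series at $x$ begin with the homogeneous polynomials $p_1,\dots,p_n$. Then there are K\"ahler forms $\omega_\epsilon\in c_1(L)$ whose pullbacks under $z\mapsto\epsilon z$ converge as $\epsilon\to0$, uniformly on compact subsets of $\C^m$, to
\[
\frac{i}{2\pi j}\,\partial\bar\partial\log\Bigl(1+\sum_\nu|p_\nu|^2\Bigr).
\]
\end{lemma}

\begin{proof}
Take a positively curved metric on $L$ with local weights $\varphi$, scaled so that $\varphi(x)=0$. Put
\[
\omega_\epsilon=\frac{i}{2\pi j}\,\partial\bar\partial\log\Bigl(e^{j\varphi}+\sum_\nu\epsilon^{-2\deg p_\nu}|s_\nu|^2\Bigr).
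\]
This is globally defined and represents $c_1(L)$. It is K\"ahler, because $\varphi$ is strictly plurisubharmonic and each $\log|s_\nu|^2$ is plurisubharmonic. After the substitution $z\mapsto\epsilon z$, the argument of the logarithm converges smoothly to $1+\sum|p_\nu|^2$.
\end{proof}

\begin{proposition}\label{prop:charts}
Let $H$ be ample and base point free, and let $Q\in|kH|$ be smooth.
\begin{enumerate}
\item If $k\geq2$, there are quadric charts of width arbitrarily close to $k/2$.
\item If $H$ is very ample and some member of $|H|$ has an ordinary double point, there are quadric charts of width arbitrarily close to $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The morphism defined by $|H|$ is finite, so it is an immersion at some point $x$. In case (2), take for $x$ the double point. There are sections $u_0,\dots,u_m$ of $H$ such that $u_0(x)\neq0$ and the functions $z_\nu=u_\nu/u_0$ are coordinates centered at $x$. Trivialize $H$ by $u_0$.

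For (1), apply Lemma~\ref{lem:zoom} to $u_1,\dots,u_m$. The rescaled forms $k\omega_\epsilon$ converge to
\[
\omega_0=\frac{ki}{2\pi}\,\partial\bar\partial\log(1+|z|^2),
\]
for which $\C e_1$ has area $k$. The section $u_0^{k-2}\bigl(\epsilon^{-2}(u_1^2+\dots+u_m^2)-u_0^2\bigr)$ of $kH$ rescales to $q-1$.

For (2), let $\sigma$ be a section of $H$ with an ordinary double point at $x$. After a linear change of $u_1,\dots,u_m$, its Taylor series begins with $q$. Apply Lemma~\ref{lem:zoom} to $u_1,\dots,u_m,\sigma$. The limit is now
\[
\omega_0=\frac{ki}{2\pi}\,\partial\bar\partial\log(1+|z|^2+|q|^2),
\]
for which $\C e_1$ has area $2k$. After rescaling, the sections $u_0^{k-1}(\epsilon^{-2}\sigma-u_0)$ converge to $q-1$.

In both cases $\omega_0$ is an $O(m)$-invariant K\"ahler form. By Bertini's theorem, an arbitrarily small perturbation of the section has a smooth zero set $Q_\epsilon$. By Section~\ref{sec:pol}, $(M,k\omega_\epsilon,Q_\epsilon)$ is symplectomorphic to the given polarization. Now apply Lemma~\ref{lem:approx} with $g=q-1$ and a large ball $B'$.
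\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
In (2), Proposition~\ref{prop:charts} gives a quadric chart of width greater than $1$. By Theorem~\ref{thm:local}(2), $Y_N(W)$ is overtwisted, and so is its cover $Y_N(\tilde W)$.

In (1) we have $\ell\geq2$. Embed $M$ by $|Q|$. By \eqref{eq:divides}, $M$ contains no line. By the biduality theorem \cite[Chapter 1]{GKZ}, a smooth projective variety either has a hyperplane section with an ordinary double point, or its general tangent hyperplane is tangent along a linear space of positive dimension. So the first alternative holds. Proposition~\ref{prop:charts}(2), with $H=Q$ and $k=1$, gives a quadric chart, and Lemma~\ref{lem:thimble} gives a thimble. Theorem~\ref{thm:local}(1) then applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:don}]
By definition, the $Q_k$ are the zero sets of an asymptotically holomorphic and uniformly transverse sequence of sections of $L^k$, where $L$ is a prequantization line bundle \cite{Do}. We use two results of Auroux \cite[Theorem 2 and Corollary 2]{Au}. First, for every $\epsilon>0$, an asymptotically holomorphic sequence can be made uniformly transverse, for large $k$, by an asymptotically holomorphic perturbation of size at most $\epsilon$ in the rescaled $C^1$-norm. Second, the zero sets of any two such transverse sequences are symplectically isotopic for large $k$.

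Take a Darboux chart that is complex linear at its center, and rescale it so that $k\omega$ becomes the standard form on $\C^m$. In the radial gauge, the sections $(q-1)e^{-\pi|z|^2/2}$, cut off as in \cite{Do}, form an asymptotically holomorphic sequence. Perturb it to a uniformly transverse one. On the ball of radius $3$, we divide the perturbed sections by the Gaussian. The resulting functions are as $C^1$-close to $q-1$ as we wish.

For large $k$, Lemma~\ref{lem:approx} thus gives a quadric chart modeled on the standard ball of radius $2$, which has width $2\pi>1$. By Auroux's second result, $(M,k\omega,Q_k)$ has such a chart as well. Theorem~\ref{thm:local}(2) applies, and the conclusion passes to the covers.
\end{proof}

For surfaces we need the following fact, whose proof is a familiar argument from the theory of Seshadri constants.

\begin{lemma}\label{lem:seshadri}
Let $Q$ be a smooth ample curve with $Q^2\geq2$ on a smooth projective surface $M$. Unless $Q$ is a section of a $\CP^1$-bundle, there is a point $x\in Q$ such that the proper transform of $Q$ in the blow-up at $x$ is ample.
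\end{lemma}

\begin{proof}
Suppose that there is no such point. The proper transform is an irreducible curve of positive square that meets the exceptional curve. By Nakai's criterion, it is disjoint from some other irreducible curve. Hence for every $x\in Q$ there is an irreducible curve $C_x\subset M$ with $C_x\cap Q=\{x\}$ and $C_x\cdot Q=\mult_xC_x$.

The curves $C_x$ are pairwise distinct, and the Hilbert scheme has countably many components. So there is a non-trivial one-parameter family of irreducible curves $C$, each with a point of multiplicity at least $e=C\cdot Q$. The Hodge index theorem gives
\[
0\leq C^2\leq e^2/Q^2\leq e^2/2 .
\]
By Xu's lemma \cite[Lemma 1]{Xu}, such a family satisfies $C^2\geq e(e-1)+1$ if $e\geq2$. This exceeds $e^2/2$, so $e=1$ and $C^2=0$.

The curves $C$ are therefore fibers of a fibration that has $Q$ as a section. Every fiber has degree $1$ with respect to the ample divisor $Q$, so it is reduced and irreducible. A section of a relatively minimal fibration of positive genus has non-positive square, because the relative canonical class is nef \cite{BHPV}. Hence the fibers have genus $0$, and $M$ is a $\CP^1$-bundle.
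\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Lemma~\ref{lem:scroll} and Proposition~\ref{prop:fill} show that (3) implies (2). By Theorem~\ref{thm:MNW}, (2) implies (1).

Suppose that (3) fails, and take $x$ as in Lemma~\ref{lem:seshadri}. Let $\mathcal E$ be the exceptional curve, and write $Q$ also for the pullback of $Q$ to the blow-up. Ampleness is an open condition, so $Q-\rho\mathcal E$ is ample for some rational $\rho>1$. Take $j$ large with $j\rho\in\Z$. Then $jQ$ is very ample on $M$, and Serre vanishing gives $H^1\bigl(j(Q-\rho\mathcal E)-\mathcal E\bigr)=0$. Hence every homogeneous polynomial of degree $1$ or $j\rho$ is the leading term at $x$ of a section of $jQ$.

Choose coordinates in which $Q=\{z_1=0\}$. Lemma~\ref{lem:zoom} gives K\"ahler forms dual to $Q$ that converge after rescaling to
\[
\omega_0=\frac{i}{2\pi j}\,\partial\bar\partial\log\bigl(1+|z|^2+|z|^{2j\rho}\bigr).
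\]
This is a $U(2)$-invariant K\"ahler form for which the complex lines through $0$ have area $\rho$. A radial map therefore identifies $(\C^2,\omega_0)$ with the standard ball of capacity $\rho$, and this map preserves $\{z_1=0\}$. Lemma~\ref{lem:approx} with $g=z_1$ now gives a flat chart of capacity greater than $1$. By Theorem~\ref{thm:local}(3), $Y_1(W)$ is overtwisted. So (1) implies (3).

Finally, suppose that there is an adapted cover of degree $\ell>1$. By \eqref{eq:divides}, we have $Q^2\geq2$, and $Q$ is not a section of a fibration. Thus $Y_1(W)$ is overtwisted, and so is $Y_1(\tilde W)$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $Q$ be the diagonal in $\CP^1\times\CP^1$, so that $W$ is the disk cotangent bundle of $S^2$. By Proposition~\ref{prop:charts}(2) there are quadric charts of width arbitrarily close to $1$, and hence there are thimbles. However, $Y_N(W)$ is tight for all $N$ by Lemma~\ref{lem:scroll} and Proposition~\ref{prop:fill}. So one cannot allow $\ell=N$ in Theorem~\ref{thm:local}(1), nor lower the constant in Theorem~\ref{thm:local}(2). A line in $\CP^2$ has a flat chart of capacity $1$, and $Y_1(W)$ is then the standard sphere. So the constant in Theorem~\ref{thm:local}(3) is sharp for $N=1$.
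\end{remark}

\subsection{Generalizations and questions}\label{sec:questions}
The non-fillability result of \cite{CDvK} for $\ell>1$ holds for all Liouville domains with prequantization boundary, whereas our argument needs a thimble or a chart.

\begin{question}
Is $\OB(\tilde W,\tilde\tau^{-1})$ overtwisted for every polarization and every adapted cover of degree $\ell>1$?
\end{question}

Theorem~\ref{thm:five}, applied to a conic in $\CP^2$, shows that $\OB(T^*\RP^2,\tau^{-1})$ is overtwisted. For $m\geq3$, we only know that $\OB(T^*\RP^m,\tau^{-1})$ has an overtwisted double cover. A positive answer to the next question would settle this case. More generally, it would cover all hyperplane sections of projective manifolds that are not covered by lines.

\begin{question}
For $m\geq3$, does a flat chart of capacity greater than $1$ force $\OB(W,\tau^{-1})$ to be overtwisted?
\end{question}

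\end{document}
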